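\documentclass[11pt]{amsart}

\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\wE}{\widetilde{\mathcal{E}}}
\newcommand{\bX}{\overline{X}}
\newcommand{\tnu}{\widetilde{\nu}}
\newcommand{\hnu}{\widehat{\nu}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}

\newtheorem{MainThm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the uniqueness of the MME]{A short proof of the
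uniqueness of the measure of maximal entropy on coarse hyperbolic manifolds
without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a closed manifold without conjugate points, with divergent geodesic
rays and Gromov hyperbolic fundamental group, and suppose that no measure of
maximal entropy of the geodesic flow vanishes on the expansive set. We give a
short proof of Knieper's theorem that there is a unique measure of maximal
entropy, and that it is mixing and carried by the expansive set. Residual
finiteness is not needed. A counting argument shows that every measure of maximal
entropy is mixing, so that there can be only one. We identify its support as the
closure of the expansive set. Knieper's further assertion that the support is the
whole unit tangent bundle is therefore equivalent to the density of that set,
which we do not prove in general.
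\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a continuous flow $\phi^t$ on a compact metric space and an invariant Borel
probability measure $\nu$, let $h_\nu(\phi)$ be the entropy of the time one map.
By the variational principle, the supremum of these numbers is the topological
entropy $\htop(\phi)$. A measure attaining it is a measure of maximal entropy
(MME). The geodesic flow of a closed rank one manifold of non-positive curvature
has exactly one MME \cite{Kn98}. We are concerned with manifolds whose curvature
may change sign and whose hyperbolicity is visible only on a large scale.

Throughout, $M$ is a closed connected $C^\infty$ Riemannian manifold of dimension
at least two without conjugate points, $X$ is its universal cover, and
$\Gamma\cong\pi_1(M)$ is the deck group. We write $\phi^t$ for the geodesic flow
on the unit tangent bundles $SM$ and $SX$, and $c_v$ for the geodesic with initial
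vector $v$. We always assume that $\Gamma$ is Gromov hyperbolic and that $M$ has
the \emph{divergence property}: the distance between two distinct rays of $X$ with
the same origin is unbounded.

A vector $v\in SX$ has two endpoints $v_\pm=c_v(\pm\infty)$ in the boundary
$\partial X$. Let $\partial^2X$ be the set of pairs of distinct boundary points,
and define $P\colon SX\to\partial^2X$ by $Pv=(v_-,v_+)$. As in
\cite[Section 2.3]{Kn25}, the \emph{expansive set} $\EE\subset SM$ is the
projection of
\[
\wE=\{v\in SX \mid P^{-1}(Pv)\text{ is a single orbit of }\phi^t\}.
\]

\begin{MainThm}\label{thm:main}
Let $M$ be as above, and assume that
\begin{equation}\label{eqn:gap}
h_\nu(\phi)<\htop(\phi)\quad\text{for every invariant probability measure $\nu$
with }\nu(\EE)=0 .
\end{equation}
Then the geodesic flow has a unique measure of maximal entropy $\mu$. It is mixing
and $\mu(\EE)=1$.

Furthermore, $\supp\mu=\overline{\EE}$, and the lift $\tmu$ of $\mu$ to $SX$
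satisfies $P(\supp\tmu)=\partial^2X$.
\end{MainThm}

\begin{remark}\label{rem:support}
We compare this with \cite[Theorem 1]{Kn25}.
\begin{itemize}
\item That theorem assumes in addition that $\Gamma$ is residually finite.
\item It also asserts that $\supp\mu=SM$. \emph{We do not prove this in general,
and in this one respect Theorem \ref{thm:main} falls short of it.} Since
$\mu(\EE)=1$, the assertion implies that $\EE$ is dense, and by Theorem
\ref{thm:main} the two statements are equivalent. In the proof of
\cite[Theorem 3.5]{Kn25} the assertion is inferred, without further argument, from
full support on $\partial^2X$, which we obtain as well. The inference would be
valid if $P$ were open, but $P$ is not open at a vector interior to a flat strip
on a surface. We have found no argument in \cite{Kn25} for the density of $\EE$.
\item One does get $\supp\mu=SM$ as soon as $\EE$ is dense in some non-empty open
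set. Indeed, $X$ is a visibility manifold \cite{Ru03}, so the flow is topologically
transitive \cite{Eb72}, and $\overline\EE$ is closed and invariant. This covers
expansive flows, non-positively curved manifolds of rank one, and the case where
$\EE$ has an interior point, as is assumed in \cite[Theorem 2]{Kn25}.
\item Full support is also asserted, under stronger hypotheses, in \cite{CKW21}
and \cite{Wu24}. In \cite{MR23,Ma25} it is obtained assuming continuous Green
bundles and a hyperbolic closed geodesic. The density of $\EE$ for surfaces is the
main result of the preprint \cite{MR24}. We use none of these results.
\end{itemize}
\end{remark}

Climenhaga, Knieper and War \cite{CKW21} proved uniqueness and mixing for
residually finite $\Gamma$, assuming a background metric of negative curvature and
a uniform gap in \eqref{eqn:gap}. Their proof of uniqueness uses the specification
criterion of \cite{CT16}. Knieper \cite{Kn25} builds an MME from
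Patterson--Sullivan measures and obtains its ergodicity from the double ergodicity
theorem of \cite{BF17}. He then compares it with an arbitrary MME on a finite
cover of large injectivity radius. Residual finiteness had already been removed by
Mamani and Ruggiero \cite{MR23} under a uniform gap, and Mamani \cite{Ma25} proved
uniqueness and the K-property under \eqref{eqn:gap}. These two papers construct a
quotient flow, show that it is expansive and has specification, and apply the
theorem of Bowen and Franco.

The proof below uses no boundary densities, specification, quotient flow or finite
cover. Let $\nu$ be any MME and $h=\htop(\phi)$. The $\nu$-typical orbit segments
of length $n$ account for a definite proportion of the $O(e^{hn})$ elements of
$\Gamma$ of length at most $n$. Join a typical past to an independent typical
future, with the junction at a variable position. If the junction looked
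atypical, its position could nearly be read off from the result, and we would have
produced too many elements of $\Gamma$. Hence the junction looks typical
(Proposition \ref{prop:product}). This is just what Hopf's argument needs to show
that $\nu$ is mixing. As the MMEs form a convex set, there is only one.

Several of these ideas are borrowed. Lemma \ref{lem:entropy} is a variant, on the
universal cover, of results in \cite{Bo72} and \cite[Theorem 3.2]{CT16}. The
inequality behind Lemma \ref{lem:count} goes back to Bowen \cite{Bo74}. The lemma
in this form, and the device of joining typical words at a variable position, are
used by Climenhaga and Pavlov \cite{CP19} and Pavlov \cite{Pa19,Pa22} to rule out
two distinct ergodic MMEs. We apply that device to a single measure, in order to
obtain a product structure. Section \ref{subsec:mixing} follows the version of
Hopf's argument due to Babillot \cite{Ba02} and Coud\`ene \cite{Cou07}, which is
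also the source of mixing in \cite{CKW21}.

\section{Gromov hyperbolic manifolds without conjugate points}

\subsection{Classical facts}
All geodesics of $X$ are minimizing, and $X$ is a proper Gromov hyperbolic space.
Fix $o\in X$ and put $|\gamma|=d(o,\gamma o)$ and $h=\htop(\phi)$. Besides basic
ergodic theory \cite{Wa82}, we use the following facts. For the first three see
\cite[Chapter III.H]{BH99} and \cite[Chapters 7 and 8]{GH90}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The space $\bX=X\cup\partial X$ is compact and carries a compatible
metric $\varrho$, and $\Gamma$ acts on it by homeomorphisms. Any two distinct
points of $\bX$ are joined by a geodesic. The map $(v,t)\mapsto c_v(t)$ is
continuous from $SX\times[-\infty,\infty]$ to $\bX$. One has $v_+=w_+$ if and only
if $\sup_{t\ge0}d(c_v(t),c_w(t))<\infty$.
\item\label{F2} For every $r>0$ there is $R(r)$ such that each geodesic whose
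endpoints $p,q\in\bX$ satisfy $\varrho(p,q)\ge r$ meets the ball $B(o,R(r))$. In
particular, a bounded neighborhood of a geodesic line accumulates in $\partial X$
only at the two endpoints of the line.
\item\label{F3} If $\partial X$ is infinite, then $\Gamma$ acts minimally on
$\partial X$ and has exponential growth.
\item\label{F4} If $\partial X$ is infinite, there is $C_0\ge1$ such that
$\card\{\gamma\mid|\gamma|\le T\}\le C_0e^{hT}$ for all $T\ge0$. This is
Coornaert's estimate \cite{Co93}, which has the volume entropy in the exponent,
combined with Manning's theorem \cite{Man79} that the volume entropy is at most
$h$.
\item\label{F5} A $C^\infty$ flow on a closed manifold has an MME (Newhouse
\cite{Ne89}).
\end{enumerate}

\subsection{Busemann functions and the expansive set}
The two lemmas of this subsection are well known. The divergence property enters
only here.

For $p\in X$ and $z\in\bX\setminus\{p\}$ there is exactly one unit vector $V(p,z)$
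at $p$ pointing to $z$. By this uniqueness, \ref{F1} and compactness, $V$ is
continuous. Thus $\partial X$ is homeomorphic to the sphere $S_oX$. In particular,
\ref{F3} and \ref{F4} apply, and $h>0$.

\begin{lemma}\label{lem:busemann}
The limit $b(p,\xi)=\lim_{z\to\xi}\,(d(p,z)-d(o,z))$ exists and is continuous on
$X\times\partial X$. There is a continuous function
$\beta\colon\partial^2X\to\R$, with $\beta(\eta,\xi)\to\infty$ as $\xi\to\eta$,
such that the functions $b_\pm(v)=b(c_v(0),v_\pm)$ satisfy
\begin{equation}\label{eqn:busemann}
b_\pm(\phi^tv)=b_\pm(v)\mp t,\qquad b_-(v)+b_+(v)=-\beta(Pv).
\end{equation}
\end{lemma}

\begin{proof}
The gradient of $d(\cdot,z)$ is $-V(\cdot,z)$. Integrating it along the segment
from $o$ to $p$ gives the existence and continuity of $b$. Letting $z\to v_\pm$
along $c_v$ gives the first identity. Put
\[
\beta(\eta,\xi)=\sup_{p\in X}\,\bigl(-b(p,\eta)-b(p,\xi)\bigr).
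\]
If $Pv=(\eta,\xi)$, then for every $p$
\[
b(p,\eta)+b(p,\xi)-b_-(v)-b_+(v)
=\lim_{t\to\infty}\bigl(d(p,c_v(-t))+d(p,c_v(t))-2t\bigr)\ge0 .
\]
So the supremum is attained at $c_v(0)$, which is the second identity. By
\ref{F2}, locally on $\partial^2X$ the supremum may be taken over a fixed compact
ball, so $\beta$ is continuous. Taking for $p$ the point at distance $t$ from $o$
on the ray to $\eta$ gives $\liminf_{\xi\to\eta}\beta(\eta,\xi)\ge2t$ for all $t$.
\end{proof}

Let $\Pi_\pm(v)=(v_\pm,b_\pm(v))\in\partial X\times\R$. The fibers of $\Pi_+$ and
$\Pi_-$ are the stable and unstable horospheres, and they are permuted by $\Gamma$
and by the flow. Let $d_S$ be the Sasaki distance on $SX$. For $R,t>0$ define
\[
Z_{R,t}(u)=\{u'\mid \Pi_+(u')=\Pi_+(u),\
d(c_u(s),c_{u'}(s))\le R\text{ for all }s\ge-t\},
\]
and let $\omega_{R,t}(u)=\max\{d_S(u,u')\mid u'\in Z_{R,t}(u)\}$. This function is
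upper semicontinuous and $\Gamma$-invariant.

\begin{lemma}\label{lem:omega}
A vector $u$ lies in $\wE$ if and only if $\lim_{t\to\infty}\omega_{R,t}(u)=0$ for
all $R$. In particular, $\EE$ is a Borel set.
\end{lemma}

\begin{proof}
The sets $Z_{R,t}(u)$ are compact and decrease in $t$. The set
$\bigcup_R\bigcap_tZ_{R,t}(u)$ consists of the vectors $u'$ with $Pu'=Pu$ and
$b_+(u')=b_+(u)$. By \eqref{eqn:busemann} it contains exactly one vector of each
orbit in $P^{-1}(Pu)$.
\end{proof}

\section{Entropy and product structure}\label{sec:product}

In this section $\nu$ is any MME with $\nu(\EE)=1$. It is not assumed to be
ergodic.

Fix a Borel fundamental domain $F\subset X$ of finite diameter $D$ containing $o$,
and identify $SM$ with the set $SF$ of unit vectors based in $F$. For $v\in SX$
define $a_t(v)\in\Gamma$ by
\[
c_v(t)\in a_t(v)F .
\]
The lift $\tnu=\sum_\gamma\gamma_*\nu$ is invariant under $\Gamma$ and under the
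flow. Choose weights $p_\gamma>0$ with sum $1$ and put
$\hnu=\sum_\gamma p_\gamma\,\gamma_*\nu$. This is a probability measure on $SX$
which projects to $\nu$, satisfies $\hnu\le\tnu$, and has the same null sets as
$\tnu$. Let $\nu_\pm$ be its image under $v\mapsto v_\pm$.

\subsection{Counting typical elements of $\Gamma$}

\begin{lemma}\label{lem:entropy}
Let $t\ne0$ be an integer and let $\AAA$ be the finite partition of $SF$ into the
level sets of $a_t$. Then $H_\nu(\AAA)\ge h|t|$.
\end{lemma}

\begin{proof}
For $v\in SF$ and $j\in\Z$, the representative of $\phi^{jt}v$ in $SF$ is
$u_j(v)=a_{jt}(v)^{-1}\phi^{jt}v$. The function
$\tau(v)=\sup_{j\in\Z}b_+(u_j(v))$ on $SM$ is Borel, bounded by $D$, and invariant
under $\phi^t$.

Suppose that $v,w\in SF\cap\wE$ have the same two-sided $\AAA$-itinerary under
$\phi^t$. Since $a_0=1$ on $SF$ and $a_t(u_j(v))=a_{jt}(v)^{-1}a_{(j+1)t}(v)$, we
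get $a_{jt}(v)=a_{jt}(w)$ for all $j$. Hence $Pv=Pw$, so $w=\phi^sv$ for some $s$.
Then $u_j(w)=\phi^su_j(v)$ for all $j$, and $\tau(w)=\tau(v)-s$ by
\eqref{eqn:busemann}. Thus the itinerary and $\tau$ together separate the points
of $\EE$.

Let $\BBB_i$ be the partition into the level sets of $\lfloor2^i\tau\rfloor$. The
finite partitions $\AAA_i=\BBB_i\vee\bigvee_{|j|\le i}\phi^{jt}\AAA$ increase and
generate the Borel $\sigma$-algebra modulo $\nu$. The atoms of $\BBB_i$ are
$\phi^t$-invariant, so they contribute no entropy. Therefore
\[
h|t|=h_\nu(\phi^t)=\lim_{i\to\infty}h_\nu(\phi^t,\AAA_i)
=h_\nu(\phi^t,\AAA)\le H_\nu(\AAA).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
For every $\epsilon>0$ there is $c(\epsilon)>0$ such that
\[
\card a_t(A)\ge c(\epsilon)\,e^{h|t|}
\]
for all integers $t\ne0$ and all Borel sets $A\subset SX$ with
$\hnu(A)\ge\epsilon$. The measures $\nu_\pm$ have no atoms and have full support
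in $\partial X$.
\end{lemma}

\begin{proof}
Since $\hnu$ is an average of translates of $\nu$ and
$a_t(\gamma v)=\gamma a_t(v)$, we may assume that $A\subset SF$ and
$\nu(A)\ge\epsilon$. By \ref{F4}, the partition $\AAA$ of Lemma \ref{lem:entropy}
has at most $N_0=C_1e^{h|t|}$ atoms, where $C_1=C_0e^{2hD}$. Exactly
$N=\card a_t(A)$ of them meet $A$, and these have total measure $q\ge\epsilon$.
Hence
\[
\log N_0-\log C_1=h|t|\le H_\nu(\AAA)\le\log2+q\log N+(1-q)\log N_0 ,
\]
which gives $N\ge(2C_1)^{-1/\epsilon}N_0$.

Suppose that $\nu_+$ has an atom $u_+$. Then for some $R$ the set $A$ of all $v$
with $\sup_{t\ge0}d(c_v(t),c_u(t))\le R$ has positive measure. But
$\card a_t(A)$ is bounded for $t>0$, which contradicts $h>0$. The same applies to
$\nu_-$. The supports of $\nu_\pm$ are $\Gamma$-invariant, so they are full by
\ref{F3}.
\end{proof}

\subsection{Joining a past to a future}

\begin{proposition}\label{prop:product}
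The measure $\nu_-\otimes\nu_+$ is absolutely continuous with respect to
$P_*\hnu$.
\end{proposition}

\begin{proof}
Suppose not. The diagonal is $\nu_-\otimes\nu_+$-null, so there is a compact set
$K\subset\partial^2X$ with $\tnu(P^{-1}K)=0$ and $(\nu_-\otimes\nu_+)(K)>0$.
Choose $\ell,\epsilon>0$ such that, with $L=\{v\mid d(o,c_v(0))\le\ell\}$, the set
\[
\Omega=\{(v,w)\in L\times L\mid(v_-,w_+)\in K\}
\]
has $\hnu\otimes\hnu$-measure at least $4\epsilon$. Choose $\kappa>0$ with
$\varrho(\eta,\xi)\ge5\kappa$ on $K$, and put $R=R(\kappa)$.

For $0<r\le2\kappa$ let $K_r$ be the closed $r$-neighborhood of $K$ in
$\partial X\times\partial X$, for the maximum metric. By \ref{F2}, every geodesic
whose pair of endpoints lies in $K_r$ meets $B(o,R)$. Call $z\in\Gamma$ an
\emph{$r$-mark} of $(\eta,\xi)$ if $(z^{-1}\eta,z^{-1}\xi)\in K_r$, and let
$m_{r,n}(\eta,\xi)$ be the number of $r$-marks with $|z|\le2n$.

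\smallskip
\emph{Step 1: marks are rare.} We claim that for every $\theta>0$ there is
$r\in(0,\kappa]$ such that for all large $n$ the set
\[
\Omega_n=\{(v,w)\in\Omega\mid m_{r,n}(v_-,w_+)\le\theta n\}
\]
has measure at least $2\epsilon$.

First we count the marks of $Pv$. Let
$Q_r=\{v\in P^{-1}K_{2r}\mid d(o,c_v(0))\le R+1\}$, so that $\tnu(Q_r)\to0$ as
$r\to0$. The $\Gamma$-translates of $L$ cover $SX$ with multiplicity at most some
constant $C$. If $|z|\le2n$ and $v\in z^{-1}L\cap P^{-1}K_{2r}$, then
$\phi^jv\in Q_r$ for some integer $j$ with $|j|\le2n+\ell+R+1$. By the invariance
of $\tnu$, for large $n$ we obtain
\begin{equation}\label{eqn:mean}
\int_Lm_{2r,n}(Pv)\,d\hnu(v)\le\sum_{|z|\le2n}\tnu(z^{-1}L\cap P^{-1}K_{2r})
\le5Cn\,\tnu(Q_r).
\end{equation}

Next, for $(v,w)\in\Omega$, all but finitely many $r$-marks of $(v_-,w_+)$ are
$2r$-marks of $Pv$ or of $Pw$. Indeed, suppose that $z_j$ is an infinite sequence
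of exceptions. The points $z_jo$ lie within $R$ of a fixed geodesic from $v_-$ to
$w_+$. By symmetry and after passing to a subsequence, we may assume that they
converge to $v_-$. As $z_j$ is not a $2r$-mark of $Pv$, we have
$\varrho(z_j^{-1}v_+,z_j^{-1}w_+)>r$. So $z_jo$ lies within $R(r)$ of a fixed
geodesic from $v_+$ to $w_+$. This forces $v_-\in\{v_+,w_+\}$, which is false.

We conclude that
\[
m_{r,n}(v_-,w_+)\le m_{2r,n}(Pv)+m_{2r,n}(Pw)+e_r(v,w),
\]
where the number of exceptions $e_r(v,w)$ is finite and independent of $n$. By
\eqref{eqn:mean} and Markov's inequality, for small $r$ each of the first two terms
exceeds $\theta n/3$ on a subset of $\Omega$ of measure at most $\epsilon/2$. For
large $n$ the same is true of the third term. This proves the claim.

\smallskip
\emph{Step 2: there are many pairs.} Fix $\theta$ and $r$ as in Step 1 and let $n$
be large. For integers $k\in[2n,3n]$ put
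\[
W_k=\{(a_{-k}(v),a_{5n-k}(w))\mid(v,w)\in\Omega_n\}\subset\Gamma\times\Gamma,
\qquad W=\bigcup_kW_k .
\]
The vectors $v$ for which $\hnu\{w\mid(v,w)\in\Omega_n\}\ge\epsilon$ form a set of
measure at least $\epsilon$. Apply Lemma \ref{lem:count} to this set. For each
resulting value of $a_{-k}$ pick one such $v$, and apply the lemma again to its
section. This gives $\card W_k\ge c(\epsilon)^2e^{5hn}$.

Put $\lambda=\ell+D$. For $v\in L$, the numbers $|a_t(v)|$ and $|t|$ differ by at
most $\lambda$. So a pair lies in at most $2\lambda+1$ of the sets $W_k$, and
\begin{equation}\label{eqn:lower}
\card W\ge\frac{c(\epsilon)^2}{2\lambda+1}\,n\,e^{5hn}.
\end{equation}

\smallskip
\emph{Step 3: the map $(x,y)\mapsto x^{-1}y$ is at most $\theta n$ to one on $W$.}
If $n$ is large, then
\begin{equation}\label{eqn:close}
\varrho\bigl(z^{-1}a_{\pm t}(v)o,\ z^{-1}v_\pm\bigr)<r/2
\qquad\text{for }v\in L,\ t\ge2n,\ |z|\le3n/2 .
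\end{equation}
This follows from \ref{F2}, because the segment from $a_{\pm t}(v)o$ to
$c_v(\pm t)$ and the ray from there to $v_\pm$ stay at distance at least
$n/2-\lambda>R(r/4)$ from $zo$.

Fix $(x,y)\in W$, coming from $(v,w)\in\Omega_n$. Let $(x',y')\in W$, coming from
$(v',w')\in\Omega_n$, satisfy $x'^{-1}y'=x^{-1}y$. Then $(x',y')=(z^{-1}x,z^{-1}y)$
for some $z\in\Gamma$. By \eqref{eqn:close}, applied with the identity element,
both $\varrho(xo,yo)$ and $\varrho(x'o,y'o)$ are at least $\kappa$. Hence both $o$
and $zo$ lie within $R$ of the segment $[xo,yo]=z[x'o,y'o]$. Their distances from
$xo$ are $|x|$ and $|x'|$, which differ by at most $n+2\lambda$. Therefore
\[
|z|\le n+2\lambda+4R\le3n/2 .
\]
Now \eqref{eqn:close} shows that $z^{-1}v_-$ and $v'_-$ are both within $r/2$ of
$x'o$, and that $z^{-1}w_+$ and $w'_+$ are both within $r/2$ of $y'o$. Since
$(v'_-,w'_+)\in K$, the element $z$ is an $r$-mark of $(v_-,w_+)$. So there are at
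most $m_{r,n}(v_-,w_+)\le\theta n$ possibilities for $z$, and hence for $(x',y')$.

\smallskip
Finally, $|x^{-1}y|\le5n+2\lambda$ on $W$. Thus Step 3 and \ref{F4} give
\[
\card W\le\theta n\,C_0e^{h(5n+2\lambda)} .
\]
Since $\epsilon$ and $\lambda$ do not depend on $\theta$, this contradicts
\eqref{eqn:lower} when $\theta$ is small.
\end{proof}

\section{The uniqueness of the measure of maximal entropy}

\subsection{Mixing}\label{subsec:mixing}

\begin{theorem}\label{thm:mixing}
Every MME $\nu$ with $\nu(\EE)=1$ is mixing.
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{sec:product}. Lifting functions identifies the
real Hilbert space $L^2(\nu)$ with a closed subspace of $L^2(\hnu)$. Let
$\HH_\pm\subset L^2(\nu)$ be the closed subspace of those functions whose lift
agrees almost everywhere with a Borel function of $\Pi_\pm$. Write
$U_tf=f\circ\phi^t$.

\smallskip
\emph{Step 1: for continuous $f$, every weak limit point of $U_tf$ as
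$t\to\pm\infty$ lies in $\HH_\pm$.} By symmetry we consider $t\to+\infty$. The
vector $\sigma v=\phi^{-b_+(v)}V(o,v_+)$ is a continuous function of $\Pi_+(v)$,
and $\Pi_+(\sigma v)=\Pi_+(v)$. The number
$\Delta(v)=\sup_{s\ge0}d(c_v(s),c_{\sigma v}(s))$ is finite, and
$\phi^t\sigma v\in Z_{R,t}(\phi^tv)$ whenever $\Delta(v)\le R$. By the invariance
of $\nu$, for all $\delta,R>0$,
\[
\hnu\{v\mid d_S(\phi^tv,\phi^t\sigma v)>\delta\}
\le\hnu\{\Delta>R\}+\nu\{\omega_{R,t}>\delta\}.
\]
The last term tends to $0$ as $t\to\infty$ by Lemma \ref{lem:omega}, and the one
before it is small for large $R$. Hence $U_tf-(U_tf)\circ\sigma\to0$ in
$L^2(\hnu)$. The functions of $\Pi_+$ form a closed, hence weakly closed, subspace
of $L^2(\hnu)$, and it contains $(U_tf)\circ\sigma$. The claim follows.

\smallskip
\emph{Step 2: if $f\in L^2(\nu)$ is orthogonal to $\HH_+\cap\HH_-$, then
$U_tf\to0$ weakly as $t\to\infty$.} Suppose first that $f\perp\HH_+$ or
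$f\perp\HH_-$. By Step 1 and the density of continuous functions,
$\langle U_tf,f\rangle$ tends to $0$ in one time direction. Being even in $t$, it
does so in both. Then $\langle U_tf,U_sf\rangle\to0$ for each $s$. Since $U_tf$ is
bounded and lies in the closed span of the $U_sf$, it tends weakly to $0$. The
functions with this property form a closed subspace, which therefore contains
$\overline{\HH_+^\perp+\HH_-^\perp}=(\HH_+\cap\HH_-)^\perp$.

\smallskip
\emph{Step 3: every $\psi\in\HH_+\cap\HH_-$ is constant.} Choose Borel functions
$\psi_\pm$ with $\psi=\psi_\pm\circ\Pi_\pm$ almost everywhere. By Fubini's theorem,
for almost every $v$ these identities hold at $\phi^tv$ for almost every $t$. In
view of \eqref{eqn:busemann}, this shows that $P_*\hnu$-almost every $(\eta,\xi)$
satisfies
\begin{equation}\label{eqn:hopf}
\psi_-(\eta,s)=\psi_+\bigl(\xi,-s-\beta(\eta,\xi)\bigr)
\quad\text{for almost every }s\in\R .
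\end{equation}
By Proposition \ref{prop:product}, so does $\nu_-\otimes\nu_+$-almost every pair.
As $\nu_-$ has no atoms, there are $\eta\ne\eta'$ and a set
$Y\subset\partial X\setminus\{\eta,\eta'\}$ of full $\nu_+$-measure such that
$(\eta,\xi)$ and $(\eta',\xi)$ satisfy \eqref{eqn:hopf} for all $\xi\in Y$. For
these $\xi$ and almost every $s$,
\[
\psi_-(\eta,s)=\psi_-\bigl(\eta',s+\chi(\xi)\bigr),
\qquad\text{where }\chi(\xi)=\beta(\eta,\xi)-\beta(\eta',\xi).
\]
The function $\chi$ is continuous on $\partial X\setminus\{\eta,\eta'\}$, and it
tends to $+\infty$ at $\eta$ and to $-\infty$ at $\eta'$. It therefore takes every
real value along an arc from $\eta'$ to $\eta$ in the sphere $\partial X$. Since
$\nu_+$ has full support, $Y$ is dense, and so $\chi(Y)$ is dense in $\R$.

The left hand side above does not depend on $\xi$. Hence the measurable function
$\psi_-(\eta',\cdot)$ has a dense set of periods, and it is constant almost
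everywhere. By \eqref{eqn:hopf}, $\psi_+(\xi,\cdot)$ equals this same constant
almost everywhere, for every $\xi\in Y$. So $\psi$ takes this value at almost every
point of almost every orbit, and hence $\nu$-almost everywhere.

\smallskip
By Steps 2 and 3, $U_tf\to0$ weakly for every $f$ of mean zero. That is, $\nu$ is
mixing.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
By \ref{F5} there is an MME $\mu$. Entropy is affine and $\EE$ is invariant. So if
an MME gave positive measure to $SM\setminus\EE$, its normalized restriction to
that set would be an MME, contrary to \eqref{eqn:gap}. Thus every MME gives full
measure to $\EE$, and is mixing by Theorem \ref{thm:mixing}.

If $\mu'$ is any MME, then $\frac12(\mu+\mu')$ is an MME. It is therefore ergodic,
which forces $\mu'=\mu$.

It remains to find the support. By Lemma \ref{lem:count} and Proposition
\ref{prop:product}, the preimage under $P$ of every non-empty open subset of
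$\partial^2X$ has positive $\tmu$-measure. Given $(\eta,\xi)\in\partial^2X$, there
are thus $v_j\in\supp\tmu$ with $Pv_j\to(\eta,\xi)$. By \ref{F2} we can move the
$v_j$ along their orbits into a compact set. Any limit point $v$ then lies in
$\supp\tmu$ and has $Pv=(\eta,\xi)$. Hence $P(\supp\tmu)=\partial^2X$.

Since $\supp\tmu$ is flow invariant, it follows that $\wE\subset\supp\tmu$.
Together with $\mu(\EE)=1$ this gives $\supp\mu=\overline\EE$.
\end{proof}

\end{document}
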